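\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm2e}
\newcommand{\eps}{\epsilon}
\newcommand{\profit}{\textnormal{profit}}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\cL}[1]{c_{#1}^{\textnormal{life}}}
\newcommand{\cP}[1]{c_{#1}^{\textnormal{platform}}}

\begin{document}
\title{Platform Design as a Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the Platform Design Problem, a Designer pays to build platforms on the states
of a Markov chain, and an Agent who lives in the chain adopts those that serve
him best. The main theorem of Papadimitriou, Vodrahalli and Yannakakis is an
FPTAS for the Designer when the chain is a flower, provided that one parameter
is quantized and the building costs are not too large. We give a short,
self-contained proof. Once two numbers are guessed, the Agent's reaction is a
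linear constraint and the Designer's profit is a linear objective, so that only
a knapsack problem remains. The proof needs no bound on the costs. One convexity
inequality then removes the quantization too, an assumption that had been
suspected to be necessary. We also shorten the proof that the problem is
inapproximable on general chains.
\end{abstract}

\section{Introduction}
A firm that sells attention competes with itself: each new service draws time
away from the services it already runs. It also cannot make anyone use what it
builds, and the better its existing products are, the more a new one must offer
in order to be taken up. Papadimitriou, Vodrahalli and Yannakakis~\cite{PVY}
captured both effects in a Stackelberg game, the \emph{Platform Design Problem}
(PDP). They showed that it is inapproximable in general, and that it has an FPTAS
on a natural class of chains called \emph{flowers}. In this paper we observe
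that, on a flower, each of the two effects is governed by a single number, and
that fixing these numbers leaves a familiar problem.

\paragraph{Our Model and Results}
The model is that of~\cite{PVY}. On a flower, platform $i$ lengthens the Agent's
expected tour of the chain by an amount $z_i>0$, and has a \emph{potential}
$\phi(i)$ that measures its appeal to him. The main theorem of~\cite{PVY}
(Theorem~3 there) gives an FPTAS under two assumptions:
\begin{enumerate}
\item[(A1)] the $z_i$ are polynomially bounded integer multiples of a common
$\delta$;
\item[(A2)] no cost exceeds a polynomial multiple of the best profit obtainable
from one platform.
\end{enumerate}
That proof first analyzes a greedy algorithm for the Agent. It then hashes sets
by three quantities, two of them nonlinear, shows that sets in the same bin are
nearly interchangeable, and bounds by induction the error accumulated over the
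stages.

We linearize before we round. We guess the smallest potential in an optimal set,
which turns adoption into a knapsack constraint (Lemma~\ref{lem:adopt}), and its
tour length, which makes the profit additive. The textbook knapsack table
(Lemma~\ref{lem:knap}) then gives the FPTAS (Theorem~\ref{thm:main}). The greedy
algorithm, the interchange lemma, the accumulating error and assumption (A2) all
disappear. The whole proof is contained in Sections~\ref{sec:agent}
and~\ref{sec:fptas}.

The remaining results are supplements. The authors of~\cite{PVY} suspected that
there is no FPTAS without (A1); we show that there is one
(Theorem~\ref{thm:free}). We reprove their inapproximability theorem by a
reduction that needs no estimates (Theorem~\ref{thm:general}). Finally, we show
that the condition $z_i>0$ in their definition of a flower cannot be dropped
(Theorem~\ref{thm:signs}).

\paragraph{Related Work}
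The closest work is~\cite{PVY} itself, and we know of no other proof of its
FPTAS. Its exact algorithm for several Agents (Section~5 there) already guesses
thresholds and denominators, but it requires quantized potentials as well; we
borrow these guesses. Clearing the denominator of a ratio is standard in
fractional programming~\cite{Dinkelbach}, and the Agent's threshold rule
parallels the one for logit assortments~\cite{TvR}. The Designer's objective has
the same form as in assortment planning with product costs, where fixing the
denominator to obtain a knapsack problem is an established
idea~\cite{KRT,FT}. Chen, Golrezaei and Susan~\cite{CGS} use it to get an FPTAS
under a cardinality constraint, whereas our constraint has arbitrary weights.
D\'esir, Goyal and Zhang~\cite{DGZ} guess and round denominators under a knapsack
constraint, but without product costs. The rounding in Lemma~\ref{lem:knap} is
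that of Ibarra and Kim~\cite{IK}.

\paragraph{Our Contributions}
We contribute the direct reduction of the flower PDP to knapsack, the convexity
argument that frees it from quantization, and the two hardness constructions.

\section{PDP: The General Case Is Intractable}\label{sec:general}
All data are rational. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$.

\begin{definition}[PDP~\cite{PVY}]
The Agent moves in a finite Markov chain and earns $\cL{i}$ per step at state
$i$. The Designer can build a platform at $i$ for $\cost_i>0$. If the Agent adopts
it, the transitions out of $i$ change in a prescribed way, his reward there
becomes $\cP{i}$, and the Designer earns $d_i\ge0$ per step spent
there.\footnote{Negative rates would add nothing on a flower. Dropping all such
platforms from a set keeps it feasible (Lemma~\ref{lem:adopt}) and does not lower
its profit (Lemma~\ref{lem:form}), so they can be withheld from the start.}
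The reachable part of the chain is always irreducible.

Let $\pi(S)$ be the steady state, and $u(S)$ the Agent's average reward, when he
adopts the set $S$. Call $S$ \emph{feasible} if he adopts all of it when it is
offered, that is, if $u(T)<u(S)$ for every $T\subsetneq S$. The Designer seeks a
feasible set maximizing
\[
\profit(S)=\sum_{i\in S}d_i\,\pi_i(S)-\cost(S).
\]
The maximum is denoted $\OPT$. Since $\emptyset$ is feasible, $\OPT\ge0$.
\end{definition}

Here an indifferent Agent declines, as in the greedy algorithm of~\cite{PVY}. If
he accepts instead, all our proofs go through once the inequalities expressing
feasibility and capacity are made weak.

The next theorem is not used later. As in~\cite{PVY}, the reduction routes each
object to be covered to something that covers it; here one platform per state
suffices and the steady state is explicit.

\begin{theorem}[{\cite[Theorem 1]{PVY}}]\label{thm:general}
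On general chains, deciding whether $\OPT>0$ is strongly NP-hard.
\end{theorem}
\begin{proof}
Take a Vertex Cover instance~\cite{Karp}: a graph $(V,E)$ with $|E|\ge2$ and a
bound $k\ge1$. Order the two endpoints of each edge. The states are the edges,
the vertices, \emph{good} and \emph{bad}. An edge moves to its first endpoint, or
to its second if its platform is adopted. A vertex moves to \emph{bad}, or to
\emph{good} if its platform is adopted. Both \emph{good} and \emph{bad} always
move to a uniformly random edge.\footnote{For aperiodicity, let every state first
stay put with probability $1/2$. This does not change the steady state.}
Only the platform at \emph{good} pays anything: $1$ to the Agent and $3|E|$ to
the Designer. It costs $|E|-1$, a vertex platform costs $1/(k+1)$, and any other
platform costs $1/(2|E|(k+1))$.

If $e(S)$ edges lead to vertices in $S$, then $\pi_{\rm good}(S)=e(S)/(3|E|)$. So
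the revenue is $e(S)$ if $S$ contains \emph{good}, and $0$ otherwise. Positive
profit therefore forces $e(S)=|E|$ and $|S\cap V|\le k$, and then $S\cap V$ is a
cover of size at most $k$.

Conversely, given an inclusion-minimal cover $C$ with $|C|\le k$, let $S$ consist
of \emph{good}, $C$, and the edges whose first endpoint is not in $C$. Then
$e(S)=|E|$, and every proper subset of $S$ omits \emph{good} or has smaller $e$.
So $S$ is feasible, with profit at least
$1-\frac{k}{k+1}-\frac{1}{2(k+1)}>0$.\qed
\end{proof}

\section{Flower Case: What the Agent Adopts}\label{sec:agent}

\begin{definition}[Flower~\cite{PVY}]\label{def:flower}
There are states $1,\dots,n$ and a rest state $0$, which has no reward and no
platform. State $0$ moves to $i$ with probability $p_i>0$, where $\sum_ip_i=1$.
State $i$ stays put with probability $q_i$, or $q_i+y_i$ if its platform is
adopted, and otherwise returns to $0$. Here $0<q_i<q_i+y_i<1$.
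\end{definition}

Put
\[
\lambda_i=\frac{p_i}{1-q_i},\qquad
z_i=\frac{p_i}{1-q_i-y_i}-\lambda_i>0,\qquad
r_i=d_i(\lambda_i+z_i),
\]
\[
\phi(i)=\frac{(\lambda_i+z_i)\cP{i}-\lambda_i\cL{i}}{z_i},\qquad
A=\sum_i\lambda_i\cL{i},\qquad B=1+\sum_i\lambda_i .
\]

\begin{lemma}\label{lem:form}
For every $S\subseteq[n]$,
\[
u(S)=\frac{A+\sum_{i\in S}z_i\phi(i)}{B+z(S)},\qquad
\profit(S)=\frac{r(S)}{B+z(S)}-\cost(S).
\]
\end{lemma}
\begin{proof}
Equating the flows into and out of state $i$ shows that $\pi_i/\pi_0$ is
$\lambda_i+z_i$ for $i\in S$ and $\lambda_i$ otherwise. Hence
$1/\pi_0=B+z(S)$, and both formulas follow by substitution.\qed
\end{proof}

The Designer never has to compute the Agent's best response. She only has to
recognize the sets that he adopts in full.

\begin{lemma}\label{lem:adopt}
A set $S$ is feasible if, for some $\theta$,
\begin{equation}\label{eq:knap}
\phi(i)\ge\theta\ \text{ for all } i\in S,
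\qquad\text{and}\qquad
\sum_{i\in S}z_i\bigl(\phi(i)-\theta\bigr)<B\theta-A .
\end{equation}
Conversely, a nonempty feasible set satisfies \eqref{eq:knap} with
$\theta=\min_{i\in S}\phi(i)$.
\end{lemma}
\begin{proof}
For $T\subseteq S$, the formula for $u$ gives
\begin{equation}\label{eq:diff}
\bigl(B+z(T)\bigr)\bigl(u(S)-u(T)\bigr)
=\sum_{i\in S\setminus T}z_i\bigl(\phi(i)-u(S)\bigr).
\end{equation}
The right side is positive for every $T\subsetneq S$ exactly when each of its
possible terms is. So $S$ is feasible if and only if $u(S)<\phi(i)$ for all
$i\in S$. The second inequality in \eqref{eq:knap} is $u(S)<\theta$ with the
denominator cleared.\qed
\end{proof}

The terms of the sum in \eqref{eq:knap} are nonnegative, so subsets of feasible
sets are feasible.

\section{Flower Case: What the Designer Builds}\label{sec:designer}

\subsection{The FPTAS}\label{sec:fptas}
Fix $0<\eps<1$. We use the usual knapsack scheme, with one extra integer
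coordinate.

\begin{lemma}\label{lem:knap}
Consider at most $n$ items with weights $w_i\ge0$, integer sizes $s_i\ge0$ and
values $v_i$, together with a capacity $W>0$ and an integer $m\ge0$. Call $S$ a
\emph{packing} if $w(S)<W$ and $s(S)\le m$. A packing whose value is at least
$1-\eps$ times the maximum can be found in $O(n^3(m+1)/\eps)$ arithmetic
operations.
\end{lemma}
\begin{proof}
Discard the items with $v_i\le0$ and those that do not fit by themselves; this
does not change the maximum value $v^*$. If none is left, return $\emptyset$.
Otherwise put $\mu=(\eps/n)\max_iv_i\le\eps v^*/n$ and
$h_i=\lfloor v_i/\mu\rfloor\le n/\eps$. For integers $0\le s\le m$ and
$0\le h\le n^2/\eps$, let $F_j(s,h)$ be the least weight of a subset $S$ of the
first $j$ items with $s(S)=s$ and $h(S)=h$. Then
\[
F_j(s,h)=\min\bigl\{F_{j-1}(s,h),\ w_j+F_{j-1}(s-s_j,\,h-h_j)\bigr\},
\]
where $F_0(0,0)=0$, and all other initial or out-of-range entries are $\infty$.
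Among the final entries below $W$, take one with the largest $h$ and trace back
its set $S$. This packing maximizes $h(S)$. Comparing it with an optimal packing
$P$ gives $v(S)\ge\mu h(S)\ge\mu h(P)\ge v^*-n\mu\ge(1-\eps)v^*$.\qed
\end{proof}

Suppose now that the $z_i$ are integer multiples of $\delta$, and let
$M=z([n])/\delta$. Assumption (A1) says that $M$ is polynomially bounded.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A flower PDP, and the numbers $\eps,\delta$.}
\KwOut{A feasible set of profit at least $(1-\eps)\OPT$.}
\For{$\theta\in\{\phi(1),\dots,\phi(n)\}$ \textnormal{with} $B\theta>A$,
\textnormal{and} $m\in\{0,\dots,M\}$}{
Apply Lemma~\ref{lem:knap} to the items $\{i:\phi(i)\ge\theta\}$, with size bound
$m$, capacity $W=B\theta-A$, and
\[
w_i=z_i(\phi(i)-\theta),\qquad s_i=\frac{z_i}{\delta},\qquad
v_i=\frac{r_i}{B+m\delta}-\cost_i
\]
}
\Return{\textnormal{the most profitable among $\emptyset$ and the packings
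found}}\;
\caption{{\sc Knapsack Algorithm for the Designer}}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} returns a feasible set of profit at least
$(1-\eps)\OPT$ in $O(n^4M^2/\eps)$ arithmetic operations. Thus it is an FPTAS for
the flower PDP under \textnormal{(A1)}, whatever the costs.
\end{theorem}
\begin{proof}
In every iteration, each packing $S$ is feasible by Lemma~\ref{lem:adopt}. It
also has $z(S)\le m\delta$, so $\profit(S)\ge v(S)$.

Let $S^*$ be optimal; we may assume it is nonempty. For
$\theta=\min_{i\in S^*}\phi(i)$ and $m=z(S^*)/\delta$, Lemma~\ref{lem:adopt} shows
that $B\theta>A$ and that $S^*$ is a packing. Its value is exactly $\OPT$. The
packing found in this iteration therefore has value, and hence profit, at least
$(1-\eps)\OPT$.

There are at most $n(M+1)$ iterations, and all numbers have polynomial
length.\qed
\end{proof}

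This completes the proof of the main theorem of~\cite{PVY}.

\subsection{Removing the Quantization}
We would like to round the $z_i$ ourselves. The danger is that revenue and cost
may nearly cancel, so that a small relative error in the denominator wipes out
the profit. The remedy is to leave the largest $z_i$ unrounded.

\begin{theorem}\label{thm:free}
The flower PDP has an FPTAS with neither \textnormal{(A1)} nor
\textnormal{(A2)}.
\end{theorem}
\begin{proof}
For every pair $k,l\in[n]$, run Algorithm~\ref{alg:main} with
$\delta=\eps z_l/n^2$ and $M=n\lceil n^2/\eps\rceil$, and with the sizes and
values replaced by
\[
s_k=0,\qquad s_i=\lceil z_i/\delta\rceil\ \ (i\ne k),\qquad
v_i=\frac{r_i}{B+z_k+m\delta}-\cost_i .
\]
Return the most profitable set found. As before, every packing $S$ is feasible,
and $\profit(S)\ge v(S)$ because $z(S)\le z_k+m\delta$.

Again let $S^*\ne\emptyset$ be optimal and let $\theta=\min_{i\in S^*}\phi(i)$.
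If $S^*=\{k\}$, it is a packing of value $\OPT$ for $m=0$. Otherwise let $k$ and
$l$ be its members with the largest and second largest $z_i$. Put
$t=z(S^*)-z_k\ge z_l$ and $m=s(S^*)\le M$. Then $S^*$ is a packing, and
\[
m\delta\le t+n\delta\le(1+\eps/n)\,t .
\]
Its value is $f(m\delta)$, where
\[
f(x)=\frac{r(S^*)}{B+z_k+x}-\cost(S^*)
\]
is convex and nonincreasing for $x\ge0$. We have $f(t)=\OPT$. Each $i\in S^*$ is
feasible by itself and has $z_i\le z_k$, so
$f(0)\le\sum_{i\in S^*}\profit(\{i\})\le n\,\OPT$. By convexity, $f$ falls over
$[t,(1+\eps/n)t]$ by at most $\eps/n$ times its fall over $[0,t]$. Hence
\[
f(m\delta)\ \ge\ f(t)-\frac{\eps}{n}\bigl(f(0)-f(t)\bigr)\ \ge\ (1-\eps)\OPT .
\]
The output thus has profit at least $(1-\eps)^2\OPT\ge(1-2\eps)\OPT$, and it
remains to halve $\eps$. The $n^2$ runs take $O(n^{12}/\eps^3)$ operations on
numbers of polynomial length.\qed
\end{proof}

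Definition~\ref{def:flower}, like the corresponding definition in~\cite{PVY},
requires $y_i>0$. A remark at the end of Appendix~A of~\cite{PVY} asserts that the
FPTAS persists when some $y_i$ are negative. Unless P${}={}$NP, no algorithm
achieves this.

\begin{theorem}\label{thm:signs}
If the $y_i$ may have both signs, it is NP-hard to approximate the flower PDP
within a factor $5/6$, even when all $z_i=\pm1$ and \textnormal{(A2)} holds.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:signs}.\qed
\end{proof}

\section{Discussion and Future Work}
The knapsack table can treat one quantity exactly, namely the one it minimizes.
We spend that exactness on the Agent's constraint, where no error is tolerable,
and round only quantities that affect the profit. This suggests why the
approximation scheme stops where it does. Platforms of both signs impose two exact
constraints, and so do two Agents; in the latter case there is no FPTAS for
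unrestricted potentials unless P${}={}$NP~\cite[Section~5]{PVY}. We have not
revisited the exact algorithms of~\cite{PVY} for several Agents or Designers.

We made no effort to lower the exponents in Theorem~\ref{thm:free}, and a
practical scheme without quantization would be of interest. It would also be good
to know whether adoption reduces to a single linear constraint on chains other
than flowers.

\appendix
\section{Proofs for Section~\ref{sec:designer}}\label{app:signs}

\noindent\textbf{Theorem~\ref{thm:signs}.}
If the $y_i$ may have both signs, it is NP-hard to approximate the flower PDP
within a factor $5/6$, even when all $z_i=\pm1$ and (A2) holds.

\begin{proof}
We reduce from Subset Sum~\cite{Karp}, with positive integers $a_1,\dots,a_n$ and
a positive integer target $b$. The flower has $N=n+2$ petals, named
$1,\dots,n,+,-$. Every petal has $p_i=1/N$, $q_i=1-1/(2N)$ and $\cL{i}=0$. Hence
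$\lambda_i=2$, $A=0$ and $B=2N+1$. Set $y_-=-1/(2N)$, and $y_i=1/(6N)$ for every
other petal, so that $z_-=-1$ and all other $z_i=1$. With $\tau=b/B$ and
$\eta=1/(6N)$, choose the Agent's platform rewards so that
\[
\phi(i)=\tau+a_i\quad(i\in[n]),\qquad
\phi(+)=\tau+\eta,\qquad \phi(-)=\tau-\eta .
\]
Choose the Designer's rates so that $r_+=r_-=1$ and all other $r_i=0$. Every
platform costs $1/(15N^2)$. The set $\{+\}$ is feasible, and its profit
$1/(2N+2)-1/(15N^2)$ exceeds this cost, so (A2) holds.

Lemma~\ref{lem:form} and identity \eqref{eq:diff} do not depend on signs. So $S$
is feasible if and only if $z_i(\phi(i)-u(S))>0$ for all $i\in S$. For
$S=X\cup\{+,-\}$ with $X\subseteq[n]$, we have
\[
u(S)-\tau=\frac{a(X)-b+2\eta}{B+|X|},\qquad 2<B+|X|<3N .
\]
If $S$ is feasible, the conditions at $+$ and $-$ give $|u(S)-\tau|\le\eta$. Then
$|a(X)-b|\le(3N+2)\eta<1$, so $a(X)=b$. Conversely, if $a(X)=b$, then
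$0<u(S)-\tau<\eta$, and $S$ is feasible.

Thus a yes-instance has
$\OPT\ge\frac{2}{3N}-\frac{1}{15N}=\frac{3}{5N}$. In a no-instance, every
feasible set has $r(S)\le1$ and $B+z(S)\ge2N$, and costs are positive, so
$\OPT<\frac1{2N}=\frac56\cdot\frac{3}{5N}$.\qed
\end{proof}

\end{document}
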